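\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ux}{{\underline{x}}}
\newcommand{\uy}{{\underline{y}}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Sph}{\mathrm{Sph}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coInd}{coInd}
\DeclareMathOperator{\ad}{ad}
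\DeclareMathOperator*{\colim}{colim}
\newtheorem*{thm*}{Theorem}

\title{Nilpotent chiral Hecke algebras\\ from Gelfand--Graev modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\selectlanguage{french}
\begin{abstract}
Nous donnons une d\'emonstration directe du th\'eor\`eme de Ye sur la
factorisation et la fusion des faisceaux de Whittaker spectraux
g\'en\'eralis\'es. Leurs composantes isotypiques sont coinduites de modules de
Gelfand--Graev, et la factorisation vient de l'additivit\'e des r\'esidus.
\end{abstract}
\selectlanguage{english}
\begin{abstract}
We give a direct proof of Ye's theorem on the factorization and fusion of
generalized spectral Whittaker sheaves. Their isotypic components are coinduced
from Gelfand--Graev modules, and factorization comes from the additivity of
residues.
\end{abstract}

A nilpotent orbit of the Langlands dual group determines an object $\cL_\sigma$
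of the derived Satake category, with an action of the reductive centralizer $Z$
of the orbit. The theorem of~\cite{Ye} says that its invariant part is a
factorization algebra, that the other isotypic components are modules over this
algebra, and that each $Z$-map $\chi_1\otimes\chi_2\to\chi_3$ gives an
intertwining operator. It is the source of the modules and fusion operations for
simple affine vertex algebras found in that paper. The purpose of this note is
to prove it more simply, for every orbit and on every smooth curve.

The proof in~\cite{Ye}, the only one we know, reaches $\cL_\sigma$ through an
auxiliary category. One presents a Hamiltonian space as a twisted cotangent
bundle and transforms its category of sheaves by Koszul duality and two
shearings. The result is a category of modules over the spectral exponential
sheaf, whose factorization structure is quoted as known. Then $\cL_\sigma$ is
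recovered as an algebra of internal endomorphisms.

Our idea is to write down the object itself. At one point of the curve, it is
obtained by inducing a character from $\Sym(\frg_{\geq2}[-2])$ to
$\Sym(\frg[-2])$ and then coinducing from a subgroup. These symmetric algebras
are Ext algebras, so they make sense when several points move and collide. The
character makes sense as well, being a sum of residues. Thus one formula,
\eqref{def} below, defines the algebra, its modules and their fusion. It
factorizes by the K\"unneth formula, and a lemma of Gan and Ginzburg on Slodowy
slices identifies its fibre.

\textbf{Conventions.} We work over $\CC$, on a smooth curve $C$. Only the dual
group occurs, so we write $G$ for the connected reductive group called ${}^LG$
in~\cite{Ye}. Categories, functors, invariants and fibre products are derived,
and degrees are cohomological. Representations denoted $\chi$ are
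finite-dimensional, but need not be irreducible. Over a base $S$, unmarked
tensor products are taken over $\cO_S$, and a vector space also denotes the free
$\cO_S$-module that it generates.

\textbf{Acknowledgements.} The L-sheaves are due to Ben-Zvi, Sakellaridis and
Venkatesh~\cite{BZSV}. The use of a unipotent group mapping both to $G$ and to
$\Ga$ comes from~\cite{BZSV,Ye}, and our ring $R$ is the Koszul dual form of the
exponential sheaf used there; see also~\cite{Suz}. We follow~\cite{Ye} in
reading off fusion from an object with two marked points. The way to avoid a
polarization is that of Gan and Ginzburg~\cite{GG}. The sum of residues is
borrowed from the usual geometric Whittaker character~\cite{FGV}.

\bigskip

We first recall the objects. Let $\sigma:\mathrm{SL}_2\to G$ be a homomorphism,
with triple $(e,h,f)$ and centralizer $Z$. The cocharacter
$\lambda(t)=\sigma(\mathrm{diag}(t,t^{-1}))$ gives a grading
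$\frg=\bigoplus\frg_i$, and $\lambda(-1)$ is a central element of the reductive
group $Z$. Identify $\frg$ with $\frg^*$ by an invariant form, let
$\phi\in\frg^*$ correspond to $f$, and let $\Sigma=\phi+\ker\ad e$ be the
Slodowy slice. The form $\phi([\cdot,\cdot])$ is symplectic on $\frg_1$.
By~\cite[Lemma~2.1]{GG}, if $\ell\subset\frg_1$ is isotropic with orthogonal
$\ell'$, the coadjoint action gives an isomorphism
\begin{equation}\label{GG}
 \exp(\ell'\oplus\frg_{\geq2})\times\Sigma\ \xrightarrow{\ \sim\ }\
 \phi+(\ell\oplus\frg_{\geq2})^\perp .
\end{equation}
(The lemma is stated for $\frg$ semisimple and $f\neq0$. The centre splits off,
and the case $f=0$ is trivial.) Taking $\ell$ Lagrangian identifies the
Hamiltonian reduction of $T^*G$ used in~\cite{Ye} with
$M_\sigma=G\times\Sigma$. The group $G$ acts by left translation, with moment
map $(g,\xi)\mapsto g\xi$, and $\Gm\times Z$ acts by
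\begin{equation}\label{action}
 (t,z)\cdot(g,\xi)=\bigl(gz^{-1}\lambda(t)^{-1},\ t^2\lambda(t)z\,\xi\bigr).
\end{equation}
Let $\cO(M_\sigma)_n$ be the space of functions with $F(t\cdot m)=t^nF(m)$. The
L-sheaf $\cL_\sigma$ is $\cO(M_\sigma)$ with this space placed in degree $n$. It
is a $G$-equivariant module over $\Sym(\frg[-2])$ through the moment map. We
have $\cL_\sigma=\bigoplus\chi^*\otimes\cL_{\sigma,\chi}$, summed over the
irreducible representations of $Z$, where
\begin{equation}\label{isotypic}
 \cL_{\sigma,\chi}=\bigoplus_n\bigl(\cO(M_\sigma)_n\otimes\chi\bigr)^Z[-n].
\end{equation}

Next we recall the category in which the theorem takes place. This part does not
involve $\sigma$. A \emph{family} is an affine scheme $S$ of finite type with a
finite set $\ux$ of maps $S_{\mathrm{red}}\to C$. Every family is pulled back
from some $C^I$. Let $D=D_\ux$ be the completion of $S\times C$ along the
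graphs, and $D^\times$ its punctured version. For an affine algebraic group $H$,
let $H_\ux$ be the group of horizontal maps $D\to H$. We use the following
foundations, for which see~\cite[Appendices B and E]{GLC}. The group $H_\ux$ is
a flat affine group scheme over $S$, and its fpqc classifying stack is the stack
$\LS_H^D$ of de Rham local systems on $D$. The stack $\LS_H^{D^\times}$ is the
quotient of $\frh\otimes\Omega^1(D^\times)$ by the gauge action of
$H(D^\times)$. Using the trivial local system, put
\[
 X_H=X_{H,\ux}=S\times_{\LS_H^{D^\times}}\LS_H^D .
\]
The Hecke stack $\LS_G^D\times_{\LS_G^{D^\times}}\LS_G^D$ is the quotient of
$X_G$ by the conjugation action of $G_\ux$. Over $C^I$, the spectral Hecke
category $\Sph_\ux$ is the category of $G_\ux$-equivariant ind-coherent sheaves
on $X_G$; for other families it is obtained by base change. It factorizes
because these spaces take disjoint unions to products.

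Concretely, $X_H$ is the derived zero locus of the polar part of $g^{-1}dg$ on
the Grassmannian $H(D^\times)/H(D)$. So it is an ind-scheme locally almost of
finite type. A regular connection on a formal disc over a field of
characteristic zero is trivial, so the field-valued points of $X_H$ all lie on
the unit section $\iota:S\to X_H$. We call an ind-scheme over $S$ with a section
having these two properties a \emph{thickening} of $S$. The relative tangent
complex of $X_H$ along $\iota$ is
\[
 \frh\otimes\bigl[\cO(D^\times)/\cO(D)\xrightarrow{\ d\ }
 \Omega^1(D^\times)/\Omega^1(D)\bigr],
\]
in degrees $0$ and $1$. Suppose that $\ux$ is a single point of $C$, with
coordinate $s$. Then $d$ is injective, with cokernel spanned by $ds/s$. Write
$\Omega V=0\times_V0$ for a vector space $V$. The map
$\frh\to\LS_H^{D^\times}$, $y\mapsto d+y\,ds/s$, induces
\begin{equation}\label{point}
 \Omega\frh\ \xrightarrow{\ \sim\ }\ X_H ,
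\end{equation}
naturally in $H$. This is an isomorphism because it is a map of thickenings of a
point that is invertible on tangent complexes.

Let $X$ be a thickening of a smooth affine $S$. Write it as a filtered union of
closed subschemes $X_\alpha$ almost of finite type containing the section, and
consider the Ext algebra
\[
 A(X)=\iota^!\iota_*\cO_S=\colim_\alpha\End_{X_\alpha}(\iota_*\cO_S)^{\mathrm{op}} .
\]
Direct image makes it a covariant functor of the pointed space $X$. We need
three standard properties.
\begin{itemize}
\item[(a)] \emph{The functor $\iota^!$ identifies $\mathrm{IndCoh}(X)$ with
$A(X)$-modules.} Indeed, $\iota^!$ is continuous, $\cO_S$-linear and right
adjoint to $\iota_*$. It is conservative because $\iota$ is an isomorphism on
reduced parts~\cite[vol.~II, ch.~3]{GR}. So the Barr--Beck theorem applies.

\item[(b)] \emph{The functor $A$ takes products over $S$ to tensor products, and
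commutes with base change to any classical scheme.} Indeed, $\iota_*\cO_S$ has a
free resolution on $X_\alpha$ with finitely many generators in each degree. Its
endomorphisms are thus computed by a bounded below complex of finite free
$\cO_S$-modules, whose formation commutes with both operations. As $S$ is
smooth, such a complex also computes derived tensor products.

\item[(c)] \emph{We have $A(\Omega V)=\Sym(V[-2])$, naturally in $V$, and
addition in $V$ induces multiplication.} Indeed, $\Omega V$ is a commutative
group, so $A(\Omega V)$ is a commutative algebra by~(b). By the Koszul
resolution over $\cO(\Omega V)=\Sym(V^*[1])$, its cohomology is freely generated
by $V$ in degree~$2$.
\end{itemize}
Put $A_H=A(X_H)$. By~(b), this algebra is defined for every family, and a flat
affine group scheme acting on the pointed space $X_H$ acts on $A_H$. Taking
equivariant objects in~(a) gives
\begin{equation}\label{sph}
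 \Sph_\ux=\{\text{$A_G$-modules in $\Rep(G_\ux)$}\},
\end{equation}
compatibly with base change and factorization. At a single point, \eqref{point}
and~(c) turn this into the usual Koszul duality with equivariant
$\Sym(\frg[-2])$-modules~\cite[\S12]{AG}. This is how $\cL_{\sigma,\chi}$ is
regarded as an object of the Hecke category.

It remains to fix the terms of the statement; compare~\cite[\S3]{Roz}. For a
finite set $J$, let $\Ran_J$ classify families with marked points $x_j\in\ux$,
$j\in J$, which may coincide. An \emph{object over $\Ran_J$} is a collection of
objects of the categories $\Sph_\ux$ compatible with base change. This one
condition includes both the flat connection and the restriction to diagonals. A
\emph{factorization algebra} $\cL$ is an object over $\Ran=\Ran_\emptyset$ with
coherently associative and commutative isomorphisms
$\cL_\ux\otimes\cL_\uy\simeq\cL_{\ux\sqcup\uy}$ for disjoint families. A
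\emph{factorization module over $C^J$} is an object $\cM$ over $\Ran_J$ with
compatible isomorphisms $\cM_\ux\otimes\cL_\uy\simeq\cM_{\ux\sqcup\uy}$, the
marked points lying in $\ux$.

Let $\Delta:C\to C^2$ be the diagonal and $\jmath$ the inclusion of its
complement. Two modules $\cM_1,\cM_2$ over $C$ have an \emph{external fusion}
$\cM_1\boxtimes\cM_2$, a module over this complement. Locally on $S$, a family
with disjoint marked points splits as $\ux_1\sqcup\ux_2$ with $x_i\in\ux_i$, and
the external fusion is $\cM_{1,\ux_1}\otimes\cM_{2,\ux_2}$. Different splittings
are compared by factorizing along their common refinement. An \emph{intertwining
operator} of type $\binom{\cM_3}{\cM_1,\,\cM_2}$ is a morphism
\[
 \jmath_*(\cM_1\boxtimes\cM_2)\longrightarrow\Delta_*\cM_3[1]
\]
of modules over $C^2$. The shift disappears on passing to the chiral modules
$\cM_i[-1]$.

\begin{thm*}[Ye]
There is a factorization algebra $\cL$ in $\Sph$ whose fibre at each point of
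$C$ is $\cL_{\sigma,1}$. For each representation $\chi$ of $Z$, there is a
factorization $\cL$-module $\cL(\chi)$ over $C$ with fibre $\cL_{\sigma,\chi}$.
There is a linear map, natural in the three representations, from
$\Hom_Z(\chi_1\otimes\chi_2,\chi_3)$ to the space of intertwining operators of
type $\binom{\cL(\chi_3)}{\cL(\chi_1),\,\cL(\chi_2)}$.
\end{thm*}

The proof starts with some finite-dimensional data. Let $U\subset N$ be the
unipotent groups with Lie algebras $\fru=\frg_{\geq2}$ and $\frn=\frg_{\geq1}$.
Put $K=ZN$ and
\[
 P=\{(\lambda(t)k,\ t^2): t\in\Gm,\ k\in K\}\subset G\times\Gm .
\]
This is the quotient of $\Gm\ltimes K$ by the subgroup of order two generated by
$(-1,\lambda(-1))$. Since $\phi$ is fixed by $Z$ and vanishes on $\frg_i$ for
$i\neq2$, it integrates to a character $\psi:U\to\Ga$ such that
\begin{equation}\label{psi}
 \psi(pup^{-1})=c\,\psi(u)\qquad\text{for }(p,c)\in P .
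\end{equation}

Let $v$ be a symbol of degree $1$, and put $\beta=v^2$ and
$R=\CC[\beta^{\pm1}]$. For a representation $\chi$ of $Z=K/N$, let $\chi^{(n)}$
be the $(-1)^n$-eigenspace of $\lambda(-1)$, and put
\[
 \widetilde\chi=\bigoplus_{n\in\mathbb Z}\chi^{(n)}v^n,
 \qquad\text{with $(\lambda(t)k,t^2)$ acting on $\chi^{(n)}v^n$ by $t^nk$.}
\]
The choice of eigenspaces makes this action of $P$ well defined. In particular
$\widetilde1=R$ is a commutative algebra on which $(p,c)$ acts by
$\beta\mapsto c\beta$. Each $\widetilde\chi$ is an equivariant $R$-module, free
over $R$. Multiplying powers of $v$ gives a natural isomorphism
\begin{equation}\label{tensor}
 \widetilde\chi_1\otimes_R\widetilde\chi_2\simeq\widetilde{\chi_1\otimes\chi_2}.
\end{equation}

Now let the points move. Define $\cP_\ux\subset G_\ux\times\Gm$ to consist of
the pairs $(p,c)$ that take values in $P$. The scalar $c$ is the same at all
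points of $\ux$. This group scheme is an extension of $\Gm$ by $K_\ux$, hence is
flat and affine. Evaluation at a marked point gives a homomorphism
$\mathrm{ev}_j:\cP_\ux\to P$ over $\Gm$. As $p$ is horizontal, it depends only
on $x_j:S_{\mathrm{red}}\to C$. The group $\cP_\ux$ acts on $X_U$ and $X_G$ by
conjugation, and the inclusion $U\subset G$ gives an equivariant homomorphism
$A_U\to A_G$.

The sum of the residues at the points of $\ux$ is a linear form on
$\Omega^1(D^\times)$ that kills exact forms and regular forms. It is therefore a
function $\LS_{\Ga}^{D^\times}\to\Aone$ that vanishes on $\LS_{\Ga}^D$. Passing
to fibre products, we obtain a pointed map
\[
 \rho_\ux:X_U\xrightarrow{\ \psi\ }X_{\Ga}\xrightarrow{\ \mathrm{Res}\ }\Omega\Aone .
\]
By~\eqref{psi}, it is equivariant when $(p,c)\in\cP_\ux$ acts on $\Aone$ by $c$.
Applying $A$ and using~(c), we get an equivariant homomorphism of algebras
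\[
 \varepsilon_\ux:A_U\longrightarrow\CC[\beta]\subset R .
\]
For disjoint families we have $\rho_{\ux\sqcup\uy}=\rho_\ux+\rho_\uy$. By (b)
and~(c), this means that
\begin{equation}\label{mult}
 \varepsilon_{\ux\sqcup\uy}\ \text{ is the composite }\
 A_{U,\ux}\otimes A_{U,\uy}
 \xrightarrow{\ \varepsilon_\ux\otimes\varepsilon_\uy\ }R\otimes R\longrightarrow R .
\end{equation}
The additivity of the residue is a strict identity between linear forms, and $A$
is a symmetric monoidal functor. So~\eqref{mult} holds coherently for any number
of disjoint families.

We can now write the formula. Given representations $\chi_J=(\chi_j)_{j\in J}$
and a family marked by $J$, let $\cV_\ux$ be the tensor product over $R$ of the
$\cP_\ux$-modules $\mathrm{ev}_j^*\widetilde\chi_j$. It is $R$ when $J$ is
empty. Let $A_U$ act on it through $\varepsilon_\ux$, and set
\begin{equation}\label{def}
 Q_\ux=A_G\otimes_{A_U}\cV_\ux,\qquad
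 \cL_\ux(\chi_J)=\Bigl(\coInd_{\cP_\ux}^{G_\ux\times\Gm}Q_\ux\Bigr)^{\Gm}.
\end{equation}
Here $A_G\otimes R$ is an algebra in $\Rep(G_\ux\times\Gm)$, and $\coInd$ is the
right adjoint of restriction to $\cP_\ux$ on its equivariant modules. Thus
$\cL_\ux(\chi_J)$ is an object of $\Sph_\ux$ by~\eqref{sph}, and it is a linear
functor of each $\chi_j$. We check in turn that it commutes with base change,
that it factorizes, and that it has the right fibre.

\emph{Base change.} The formation of $Q_\ux$ commutes with base change by~(b),
so only coinduction needs attention. On underlying complexes, it is the functor
of global sections of the associated quasi-coherent sheaf on
\[
 Y_\ux=(G_\ux\times\Gm)/\cP_\ux=G_\ux/K_\ux .
\]
This is the fibre of $\LS_K^D\to\LS_G^D$ over the trivial local system, that is,
the space of horizontal maps $D\to G/K$. We claim that it is a quasi-compact
separated scheme. Lift the points of $\ux$ to maps $S\to C$, and let the divisor
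$\Gamma$ be the sum of their graphs. Each $m\Gamma$ is finite and flat over $S$,
and $G/K$ is quasi-projective. So the maps $m\Gamma\to G/K$ form a separated
scheme of finite type over $S$. The transition maps in $m$ are affine, since
they are torsors under vector bundles. The limit is therefore quasi-compact and
separated, and horizontality is a closed condition. This proves the claim.

It follows that global sections on $Y_\ux$ are computed by a finite \v Cech
complex. They commute with colimits and base change, and they satisfy the
K\"unneth formula. In particular $\cL(\chi_J)$ is an object over $\Ran_J$.

\emph{Factorization.} Let $\ux=\bigsqcup\ux_i$ be a union of disjoint families,
and let $J_i$ index the marked points in $\ux_i$. Then $\cP_\ux$ is the fibre
product of the $\cP_{\ux_i}$ over $\Gm$, and $Y_\ux$ is the product of the
$Y_{\ux_i}$ over $S$. Each of $A_G\otimes R$, $A_U\otimes R$ and $\cV$ is the
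tensor product over $R$ of its counterparts for the $\ux_i$. By~\eqref{mult},
these identifications respect the action of $A_U$. Hence
\[
 Q_\ux\simeq\bigotimes\nolimits_RQ_{\ux_i}.
\]
By adjunction we get a map
\[
 \bigotimes\nolimits_R\coInd Q_{\ux_i}\longrightarrow\coInd Q_\ux .
\]
The corresponding map for tensor products over $\cO_S$ is invertible by the
K\"unneth formula. Tensor products over $R$ are colimits of these, by the bar
construction, so the displayed map is invertible too.

Finally, $\beta$ is invertible and has weight $1$ for the factor $\Gm$ of
$G_\ux\times\Gm$. Taking invariants is therefore an equivalence from
$\Gm$-equivariant $R$-modules to complexes. It is symmetric monoidal, being
inverse to $R\otimes-$. We obtain
\begin{equation}\label{fact}
 \bigotimes_i\cL_{\ux_i}(\chi_{J_i})\ \xrightarrow{\ \sim\ }\ \cL_\ux(\chi_J).
\end{equation}
These maps come from the coherent identifications~\eqref{mult} by tensor
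products and adjunction. They are thus coherently compatible with base change,
with permutation of the $\ux_i$, and with refinement of the decomposition.
Taking $J$ empty gives a factorization algebra $\cL$. Putting all marked points
in one part shows that each $\cL(\chi_J)$ is a factorization $\cL$-module over
$C^J$.

\emph{The fibre.} Let $\ux$ be a single point of $C$, marked by $\chi$, so that
$\cP_\ux=P$. By~\eqref{point} and~(c), the map $A_U\to A_G$ is the inclusion
$\Sym(\fru[-2])\subset\Sym(\frg[-2])$, and $\varepsilon(y)=\phi(y)\beta$ for
$y\in\fru$. The larger algebra is free over the smaller, and $\beta$ is
invertible, so
\[
 Q=\cO(\phi+\fru^\perp)\otimes\widetilde\chi .
\]
Here $y\in\frg[-2]$ acts as $\beta$ times the linear function $y$ on
$\phi+\fru^\perp$. Accordingly, $(p,c)\in P$ acts on this affine space by
$\xi\mapsto c\,p\xi$. Formula~\eqref{def} becomes
\[
 \cL_\ux(\chi)=\Bigl(\cO\bigl(G\times(\phi+\fru^\perp)\bigr)\otimes\widetilde\chi\Bigr)^P,
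 \qquad (p,c)\cdot(g,\xi)=(gp^{-1},\,c\,p\xi).
\]
We may compute the invariants using the double cover $(\Gm\times Z)\ltimes N$ of
$P$. By~\eqref{GG} with $\ell=0$, the action map
$N\times M_\sigma\to G\times(\phi+\fru^\perp)$ is an isomorphism. The derived
$N$-invariants are therefore $\cO(M_\sigma)\otimes\widetilde\chi$. The remaining
group $\Gm\times Z$ is reductive and acts on $M_\sigma$ by~\eqref{action}. An
element $t\in\Gm$ acts by $t^{-n}$ on $\cO(M_\sigma)_n$ and by $t^n$ on $v^n$.
Hence
\[
 \cL_\ux(\chi)=\bigoplus_n\bigl(\cO(M_\sigma)_n\otimes\chi^{(n)}\bigr)^Zv^n .
\]
The elements $-1\in\Gm$ and $\lambda(-1)\in Z$ act in the same way on
$M_\sigma$, so we may replace $\chi^{(n)}$ by $\chi$. On the coinduced module,
$y\in\frg[-2]$ acts at $g\in G$ as $\mathrm{Ad}(g^{-1})y$ acts on $Q$. This is
multiplication by $\beta\langle g\xi,y\rangle$, the action through the moment
map. We have recovered $\cL_{\sigma,\chi}$ as defined in~\eqref{isotypic}. Since
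$\widetilde1=R$, the fibre of $\cL$ is $\cL_{\sigma,1}$.

The intertwining operators now come from the module $F=\cL(\chi_1,\chi_2)$ over
$C^2$. On the diagonal the two evaluation maps agree, so~\eqref{tensor} gives
$\Delta^!F\simeq\cL(\chi_1\otimes\chi_2)$. Off the diagonal, \eqref{fact}
identifies $F$ with $\cL_{\ux_1}(\chi_1)\otimes\cL_{\ux_2}(\chi_2)$ for each
splitting that separates the marked points, compatibly with refinement. Thus
$\jmath^!F$ is the external fusion. The boundary map $\partial$ of the triangle
$\Delta_*\Delta^!F\to F\to\jmath_*\jmath^!F$ is a morphism of modules over
$C^2$. To $a\in\Hom_Z(\chi_1\otimes\chi_2,\chi_3)$ we assign
\[
 \mathcal Y_a:\ \jmath_*\bigl(\cL(\chi_1)\boxtimes\cL(\chi_2)\bigr)
 \xrightarrow{\ \partial\ }\Delta_*\cL(\chi_1\otimes\chi_2)[1]
 \xrightarrow{\ \cL(a)\ }\Delta_*\cL(\chi_3)[1].
\]
This is linear in $a$ and natural in $\chi_1,\chi_2,\chi_3$. The theorem is
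proved.\qed

\bigskip

We add two complements, which the proof does not use. First, these structures
are unital. An inclusion $\ux\subset\uy$ gives a restriction map
$\cP_\uy\to\cP_\ux$. The inclusion of Grassmannians gives maps
$X_{H,\ux}\to X_{H,\uy}$, which preserve polar parts and hence residues.
Formula~\eqref{def} is functorial for these maps, and it yields $\cO_S$ when
$\ux$ is empty.

Second, for irreducible $\chi_i$ the map $a\mapsto\mathcal Y_a$ is injective.
Let $G_0$ be the centralizer of $\lambda$. Each $\chi_i$ occurs in an
irreducible $G_0$-module. We may twist this module by a large power of
$(\det\frn)^{-2}$, which is trivial on $Z$ because $\frn$ is a self-dual
$Z$-module. Its lowest weight is then antidominant, so it is the space of
$N$-coinvariants of a $G$-module $W_i$. This gives surjections
$W_i[-n_i]\to\chi_iv^{n_i}$ of $P$-modules, for suitable $n_i$. Put
$W=W_1\otimes W_2[-n_1-n_2]$. Adjunction gives a map of D-modules from
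$W\otimes\omega_{C^2}$ to the value of $F$ on $\ux=\{x_1,x_2\}$. Restricting to
the diagonal and applying $\cL(a)$ gives $b:W\otimes\omega_C\to\cL(\chi_3)$. On a
fibre, $b$ followed by evaluation at $(1,\phi)\in M_\sigma$ is the composite of
$W_1\otimes W_2\twoheadrightarrow\chi_1\otimes\chi_2$ with $a$. Suppose that
$a\neq0$. Since its source is a shifted vector bundle, $b$ is then nonzero on
cohomology sheaves. The boundary map
$\jmath_*\jmath^!\omega_{C^2}\to\Delta_*\omega_C[1]$ is surjective on cohomology
sheaves, so the naturality of $\partial$ gives $\mathcal Y_a\neq0$.

We close with a comparison with earlier work. For the zero orbit, \eqref{def}
reduces to $A_G\otimes\bigotimes_j\mathrm{ev}_j^*\chi_j$. This is the fusion of
Satake sheaves that underlies the chiral Hecke algebra of Beilinson and
Drinfeld. For a general orbit, Table~\ref{comparison} lists the steps
of~\cite{Ye} that are no longer needed.

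\begin{table}[htb]
\centering\small
\caption{The two proofs}\label{comparison}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.54\textwidth}p{0.37\textwidth}}
In \cite{Ye} & Here\\\hline
A Lagrangian in $\frg_1$ and a twisted cotangent presentation of $M_\sigma$
 & The canonical groups $U\subset N$\\
Two shearings of categories & The graded ring $\CC[\beta^{\pm1}]$\\
Factorization of the exponential sheaf, quoted as known
 & Additivity of residues\\
A Koszul dual of the sheaves on $M_\sigma/G$, with Hecke actions and internal
endomorphisms & The fibre computed from \eqref{GG}\\
Hecke categories for $\Ga$, $ZU_\sigma$ and $Z\times G$
 & The algebra maps $R\leftarrow A_U\to A_G$\\
The commutative factorization category of $\Rep(Z)$
 & Evaluation at marked points\\\hline
\end{tabular}
\end{table}

The first row also removes an implicit hypothesis. In~\cite{Ye}, the group
$U_\sigma$ has Lie algebra $\ell\oplus\frg_{\geq2}$ with $\ell$ Lagrangian, and
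forming the group $ZU_\sigma$ requires $\ell$ to be stable under $Z$. Such an
$\ell$ need not exist. For the minimal orbit of $\mathrm G_2$, the group
$Z=\mathrm{SL}_2$ acts irreducibly on the four-dimensional space $\frg_1$. The
proof above covers this case along with all the others.

For ordinary vertex algebras with a group action, intertwining operators between
multiplicity spaces are familiar from orbifold theory~\cite{Tan,McR}. There the
equivariant algebra is given, whereas here it has to be constructed. The passage
from the objects $\cL(\chi_J)$ to vertex algebras uses the factorizable Satake
equivalence~\cite{CR}. That passage, and the explicit computation of the
resulting modules, are applications of the theorem for which we refer
to~\cite{Ye}.

\begin{thebibliography}{BZSV}

\bibitem[AG]{AG} D.~Arinkin and D.~Gaitsgory, \emph{Singular support of coherent
sheaves and the geometric Langlands conjecture}, Selecta Math. 21 (2015),
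1--199.

\bibitem[BZSV]{BZSV} D.~Ben-Zvi, Y.~Sakellaridis and A.~Venkatesh,
\emph{Relative Langlands duality}, arXiv:2409.04677.

\bibitem[CR]{CR} J.~Campbell and S.~Raskin, \emph{Langlands duality on the
Beilinson--Drinfeld Grassmannian}, arXiv:2310.19734.

\bibitem[FGV]{FGV} E.~Frenkel, D.~Gaitsgory and K.~Vilonen, \emph{Whittaker
patterns in the geometry of moduli spaces of bundles on curves}, Ann. of Math.
153 (2001), 699--748.

\bibitem[GG]{GG} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy
slices}, Int. Math. Res. Not. (2002), no.~5, 243--255; arXiv:math/0105225.

\bibitem[GLC]{GLC} D.~Arinkin, D.~Beraldo, J.~Campbell, L.~Chen, J.~F\ae rgeman,
D.~Gaitsgory, K.~Lin, S.~Raskin and N.~Rozenblyum, \emph{Proof of the geometric
Langlands conjecture II: Kac--Moody localization and the FLE}, arXiv:2405.03648.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived
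algebraic geometry}, vols. I and II, Math. Surveys Monogr. 221, Amer. Math.
Soc., 2017.

\bibitem[McR]{McR} R.~McRae, \emph{On the tensor structure of modules for
compact orbifold vertex operator algebras}, arXiv:1810.00747.

\bibitem[Roz]{Roz} N.~Rozenblyum, \emph{Modules over a chiral algebra},
arXiv:1010.1998.

\bibitem[Suz]{Suz} K.~Suzuki, \emph{The image of the constant sheaf under the
geometric Langlands equivalence}, arXiv:2608.25357.

\bibitem[Tan]{Tan} K.~Tanabe, \emph{On intertwining operators and finite
automorphism groups of vertex operator algebras}, arXiv:math/0501312.

\bibitem[Ye]{Ye} L.~Ye, \emph{L'Alg\`ebre de Hecke chirale nilpotente},
arXiv:2503.19500.

\end{thebibliography}
\end{document}
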